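\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Periods of subvarieties of $(\bP^1)^n$]{A short proof of the bound for periods of subvarieties of $(\bP^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only elementary $p$-adic analysis, we prove the theorem of Bell, Ghioca and Tucker which bounds the period of a subvariety of $(\bP^1)^n$ under a split endomorphism of good reduction. No classification of periodic subvarieties is needed, and the resulting bound depends neither on $n$ nor on the degree of the endomorphism.
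\end{abstract}

\maketitle

\section{Introduction}

The uniform boundedness conjecture of Morton and Silverman \cite{MorSil} predicts, in particular, a bound for the periods of the rational periodic points of an endomorphism of $\bP^N$ of given degree $d\ge 2$ over a given number field. Bounds which also depend on a prime of good reduction are known \cite{Zieve, Fakhruddin, Hutz09}. Bell, Ghioca and Tucker \cite[Theorems~1.1 and~1.2]{BGT} found bounds of this kind for periodic subvarieties of $(\bP^1)^n$. We give a short proof of both of their theorems, in the sharper form stated below.

Throughout, $K$ is a finite extension of $\Q_p$, and
\[
Q:=p^{2[K:\Q_p]},\qquad L:=\lcm(1,2,\dots,2Q),\qquad M:=L^2.
\]
Subvarieties are closed and irreducible, and rational functions are nonconstant. A subvariety $Y$ is \emph{periodic} under $\Phi$ if $\Phi^r(Y)=Y$ for some $r\ge 1$.

\begin{theorem}
\label{thm:smooth}
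Let $f_1,\dots,f_n\in K(z)$ have good reduction, and let $\Phi=(f_1,\dots,f_n)$ act coordinatewise on $(\bP^1)^n$. Let $Y\subseteq(\bP^1)^n$ be a subvariety over $K$ which is periodic under $\Phi$. If $Y(K)$ contains a nonsingular point of $Y$, then $\Phi^M(Y)=Y$.
\end{theorem}

\begin{theorem}
\label{thm:nonpreperiodic}
Let $\Phi$ be as in Theorem~\ref{thm:smooth}, and let $Y\subseteq(\bP^1)^n$ be a subvariety over $K$ which is periodic under $\Phi$. If $Y(K)$ contains a point $(\alpha_1,\dots,\alpha_n)$, possibly singular, such that no $\alpha_i$ is preperiodic under $f_i$, then $\Phi^M(Y)=Y$.
\end{theorem}

So in both cases the length of the orbit of $Y$ divides $M$. This number is determined by $p$, the ramification index and the residue degree of $K$; the constant in \cite{BGT} also depends on $n$ and on the degrees of the $f_i$. If $\Phi$ is composed with a permutation of the coordinates of order $s$, then Theorem~\ref{thm:smooth}, applied to the $s$-th iterate, gives the bound $sM$.

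For \'etale endomorphisms, the analogue of Theorem~\ref{thm:smooth} was proved in \cite{BGT-etale}. Hutz \cite{Hutz18} obtained a bound on $\bP^N$ which involves the degree of the subvariety. For non-special maps and subvarieties dominating each factor, there are also bounds that require no rational point. That of Ghioca and Nguyen \cite{GN} is for polynomials and depends on their degrees and on $n$. That of Pakovich \cite{Pakovich} is for rational functions; it depends on the maps and is ineffective. Both rely on the classification of periodic subvarieties due to Medvedev and Scanlon \cite{MS}.

The proof in \cite{BGT}, which to our knowledge is the only earlier one, also rests on that classification. It decomposes $Y$ into three factors, corresponding to disintegrated, special and linear maps. The first factor is reduced to curves in $(\bP^1)^2$, which are handled by the $p$-adic parametrization of orbits and the gap principle of Benedetto, Ghioca, Kurlberg and Tucker \cite{BGKT}. The second is handled through torsion translates in semiabelian varieties. A further induction on $n$ then leads from Theorem~\ref{thm:nonpreperiodic} to Theorem~\ref{thm:smooth}.

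Our observation is that the single iterate $\Phi^M$ serves to parametrize the orbits of \emph{all} points near the given one, and that for Theorem~\ref{thm:nonpreperiodic} these may even be $\Cp$-points. Such points are Zariski dense in $Y$, so the shape of $Y$ is irrelevant. The classification, the reduction to curves, the semiabelian varieties, the gap principle and the induction all become unnecessary. We also shorten the parametrization itself. One formula, \eqref{eq:orbit} below, covers attracting and superattracting points alike and requires no extension of $K$.

The ingredients are not new. Power series in $k$, $\pi^k$ and $\pi^{m^k}$, and the leading-term estimate behind Lemma~\ref{lem:identity}, come from \cite[Sections~3 and~4]{BGKT}. Our Lemma~\ref{lem:powers} and Proposition~\ref{prop:orbits} rework the parametrization given there and in \cite[Section~3]{BGT}. Lemma~\ref{lem:flow} is Poonen's argument \cite{Poonen}. Lemma~\ref{lem:normal} is the classical normal form of Koenigs and B\"ottcher, for which we adapt the series used by Rivera-Letelier \cite[Proposition~3.3]{RL}. The use of a Zariski dense set of starting points is taken from the \'etale case \cite{BGT-etale}. We prove all the dynamical statements that we need.

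Section~\ref{sec:useful} contains the lemmas. In Section~\ref{sec:line} we parametrize the orbits of one rational function, and in Section~\ref{sec:proof} we deduce both theorems at once.

\section{Useful lemmas}
\label{sec:useful}

Let $\N=\{0,1,2,\dots\}$. Let $\fo$ and $\cO$ be the valuation rings of $K$ and $\Cp$, and let $\pi$ be a uniformizer of $\fo$. The ring $\fo/p^2\fo$ has $Q$ elements. A rational function over $K$ has \emph{good reduction} if it extends to an endomorphism of the $\fo$-scheme $\bP^1_\fo$. The number $L$ is chosen so that
\begin{equation}
\label{eq:pigeonhole}
\sigma^{2L}=\sigma^L\quad\text{for every self-map $\sigma$ of a set with at most $2Q$ elements.}
\end{equation}
Indeed, as $L\ge 2Q$, each point in the image of $\sigma^L$ is periodic, and its period divides $L$.

For $R=\fo$ or $R=\cO$, let $R\langle z_1,\dots,z_N\rangle$ be the ring of power series whose coefficients lie in $R$ and tend to $0$. This ring is $p$-adically complete. Its elements can be evaluated on $\cO^N$ and substituted into one another. By Strassman's theorem, a nonzero element of $\cO\langle t\rangle$ has only finitely many zeros in $\cO$. Since $v_p(j!)\le j-1$ for $j\ge1$, we have $\exp(p^2t)\in 1+p^2\fo\langle t\rangle$, and
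\begin{equation}
\label{eq:mahler}
\sum_{j\ge0}b_j\binom tj\in\cO\langle t\rangle
\quad\text{if $b_0\in\cO$ and $b_j\in p^{2j-2}\cO$ for all $j\ge1$.}
\end{equation}

For an integer $m\ge1$ and $k\in\N$, put $[k]_m:=1+m+\dots+m^{k-1}$, so that $[0]_m=0$ and $[k]_1=k$. We call a sequence $(a_k)_{k\in\N}$ \emph{admissible} if there are $N\ge1$ and $G\in\cO\langle t,z_1,\dots,z_N\rangle$ such that
\[
a_k=G\bigl(k,\pi^{[k]_1},\dots,\pi^{[k]_N}\bigr)\quad\text{for all }k\in\N.
\]
Substituting admissible sequences into an element of $\cO\langle z_1,\dots,z_n\rangle$ gives an admissible sequence. In particular, the admissible sequences form an $\cO$-algebra.

\begin{lemma}
\label{lem:identity}
Let $r\ge1$. An admissible sequence which vanishes on $r\N$ vanishes on $\N$.
\end{lemma}

\begin{proof}
Write the defining series as $G=\sum_{w\in\N^N}G_w(t)z^w$, and suppose that $G\ne0$. Let $v$ be the least index with $G_v\neq0$, for the lexicographic order that compares last coordinates first. For any other $w$ with $G_w\ne0$, there is a $j$ such that $w_j>v_j$ and $w_i=v_i$ for all $i>j$. Hence
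\[
\sum_{i=1}^N(w_i-v_i)[k]_i\ \ge\ \delta(k):=\min_{1\le j\le N}\Bigl([k]_j-\sum_{i<j}v_i[k]_i\Bigr).
\]
Here $\delta(k)\to\infty$ as $k\to\infty$, because $[k]_j\to\infty$ and $[k]_i=o([k]_j)$ for $i<j$. For $k\in r\N$, dividing the equation $a_k=0$ by $\pi^{\sum_i v_i[k]_i}$ gives $|G_v(k)|\le|\pi|^{\delta(k)}$. By $p$-adic continuity,
\[
G_v(k)=\lim_{s\to\infty}G_v(k+rp^s)=0\quad\text{for all }k\in r\N.
\]
This contradicts Strassman's theorem.
\end{proof}

Let $\Gamma:=\pi^\Z(1+p^2\cO)$, an open subgroup of $\Cp^*$.

\begin{lemma}
\label{lem:powers}
Let $\rho\in\Gamma\cap\cO$, and let $m$ be a positive integer lying in $\Gamma$. Then the sequence $\rho^{[k]_m}$ is admissible.
\end{lemma}

\begin{proof}
Write $\rho=\pi^au$ with $a\in\N$ and $u\in1+p^2\cO$. By \eqref{eq:mahler}, the series $u^t:=\sum_j(u-1)^j\binom tj$ lies in $\cO\langle t\rangle$. Since $\rho^{[k]_m}=(\pi^{[k]_m})^a\,u^{[k]_m}$, it suffices to show that the sequence $[k]_m$ is admissible.

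If $p\nmid m$, then $m\in1+p^2\cO$, and \eqref{eq:mahler} applies to $[k]_m=\sum_{j\ge1}(m-1)^{j-1}\binom kj$. This proves the lemma when $p\nmid m$. If $p\mid m$, then the case just proved, with $(m,1)$ in place of $(\rho,m)$, shows that $m^k$ is admissible. So is $[k]_m=(m^k-1)/(m-1)$, because $m-1$ is a unit.
\end{proof}

The next two lemmas concern maps close to the identity and maps with an attracting fixed point.

\begin{lemma}
\label{lem:flow}
Let $F\in z+p^2\fo\langle z\rangle$. Then the orbit $(F^k(x))_k$ is admissible for every $x\in\cO$. Moreover, there is $\psi\in\fo\langle z\rangle$ with $\psi\circ F=z$.
\end{lemma}

\begin{proof}
The $\fo$-linear operator $\Delta h:=h\circ F-h$ maps $\fo\langle z\rangle$ into $p^2\fo\langle z\rangle$, so $\Delta^jz\in p^{2j}\fo\langle z\rangle$. For the first claim, apply \eqref{eq:mahler} to
\[
F^k(x)=\bigl((1+\Delta)^kz\bigr)(x)=\sum_{j\ge0}(\Delta^jz)(x)\binom kj.
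\]
For the second, take $\psi=\sum_{j\ge0}(-\Delta)^jz$, which satisfies $(1+\Delta)\psi=z$.
\end{proof}

\begin{lemma}
\label{lem:normal}
Let $F\in\fo\langle z\rangle$ be nonzero, with $F(0)=0$ and $|F'(0)|<1$. After replacing $F$ by $\pi^{-s}F(\pi^sz)$ for a large integer $s$, there is $\varphi\in z\bigl(1+p^2\fo\langle z\rangle\bigr)$ such that
\[
\varphi(F(z))=c\,\varphi(z)^m,
\]
where $cz^m$ is the term of lowest degree of the rescaled $F$.
\end{lemma}

\begin{proof}
Write $F=cz^m\exp(p^2mh)$, where $h=(p^2m)^{-1}\log\bigl(F/(cz^m)\bigr)\in zK[[z]]$ has a positive radius of convergence. The rescaling replaces $h(z)$ by $h(\pi^sz)$ and $c$ by $c\pi^{s(m-1)}$. So we may assume that $h\in z\fo\langle z\rangle$ and $|c|<|m|$; for $m=1$ this inequality is the hypothesis. Then $F\in cz\fo\langle z\rangle$, and hence $h\circ F^j\in c^j\fo\langle z\rangle$. Therefore
\[
S:=\sum_{j\ge0}m^{-j}\,h\circ F^j
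\]
converges in $\fo\langle z\rangle$, and $S\circ F=m(S-h)$. For $\varphi:=z\exp(p^2S)$ we get
\[
\varphi(F(z))=cz^m\exp(p^2mh)\exp\bigl(p^2m(S-h)\bigr)=c\,\varphi(z)^m.\qedhere
\]
\end{proof}

Finally, we recall a standard fact; for part (1), compare \cite[Proposition~2.2]{BGT-etale}. Neighborhoods are always taken in the $p$-adic topology.

\begin{lemma}
\label{lem:dense}
Let $Y$ be an irreducible projective variety over $K$, and let $\alpha\in Y(K)$.
\begin{enumerate}
\item If $\alpha$ is nonsingular, then every neighborhood of $\alpha$ in $Y(K)$ is Zariski dense in $Y$.
\item In any case, every neighborhood of $\alpha$ in $Y(\Cp)$ is Zariski dense in $Y_{\Cp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the implicit function theorem, local parameters at $\alpha$ identify a neighborhood of $\alpha$ in $Y(K)$ analytically with a ball in $K^{\dim Y}$. A function regular at $\alpha$ which vanishes at all nearby $K$-points thus has Taylor series $0$. It is then zero in the local ring at $\alpha$, and so it is zero on $Y$.

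(2) The Galois group of $K$ fixes $\alpha$ and permutes the geometric components of $Y$ transitively, so $\alpha$ lies on each of them. Let $Y'$ be a component of $Y_{\Cp}$, and let $Z\subsetneq Y'$ be Zariski closed. We need points of $Y'\setminus Z$ arbitrarily close to $\alpha$, so we may assume that $\alpha\in Z$. Any two points of $Y'$ lie on an irreducible curve in $Y'$ \cite[\S6]{Mumford}. Let $C$ be the normalization of such a curve through $\alpha$ and a point outside $Z$, and let $\beta\in C(\Cp)$ lie over $\alpha$. Only finitely many points of $C$ map into $Z$, whereas every neighborhood of $\beta$ in $C(\Cp)$ is infinite, by the implicit function theorem.
\end{proof}

\section{The case of one rational function}
\label{sec:line}

We now show that, after passing to the $M$-th iterate, orbits in $\bP^1$ are eventually admissible.

\begin{proposition}
\label{prop:orbits}
Let $f\in K(z)$ have good reduction, let $F:=f^M$, and let $\alpha\in\bP^1(K)$. Assume either that $E=K$, or that $E=\Cp$ and $\alpha$ is not preperiodic under $f$. Then there is $\eta\in\PGL_2(K)$ with the following property. For every sufficiently large $\ell$, there is a neighborhood $U$ of $\alpha$ in $\bP^1(E)$ such that the sequence $\bigl(\eta(F^{\ell+k}(x))\bigr)_k$ is admissible for all $x\in U$.
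\end{proposition}

\begin{proof}
Put $g:=f^L$, so that $F=g^L$. We change the coordinate over $K$ several times, and $\eta$ will be the composite of these changes.

\smallskip
\textbf{Step (i).} \emph{An invariant disk.}
By good reduction, $f$ acts on $\bP^1(\fo/p^2\fo)$, a set with at most $2Q$ elements. By \eqref{eq:pigeonhole}, the points $g(\alpha)$ and $g^2(\alpha)$ have the same image in this set. After a change of coordinate in $\PGL_2(\fo)$, we have $g(\alpha)=0$ and $g(0)\in p^2\fo$. Write $g=A/B$, where $A,B\in\fo[z]$ have no common zero modulo $\pi$. Then $B(0)$ is a unit, so on the open unit disk $g(z)=\sum_jb_jz^j$, with all $b_j\in\fo$ and $b_0\in p^2\fo$. Rescaling the coordinate by $p^2$ turns $g$ into $\sum_jp^{2j-2}b_jz^j$. In the new coordinate, $g(\alpha)\in\fo$ and
\[
g\in a+bz+p^2\fo\langle z\rangle\quad\text{for some }a,b\in\fo.
\]

\smallskip
\textbf{Step (ii).} \emph{The case $|b|=1$.}
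The map $z\mapsto a+bz$ permutes $\fo/p^2\fo$, so by \eqref{eq:pigeonhole} its $L$-th iterate is the identity. A linear polynomial is determined by its values at $0$ and $1$, so $F\in z+p^2\fo\langle z\rangle$. By Lemma~\ref{lem:flow}, for any $\ell\ge1$ we may take $U=\{x\in\bP^1(E):F^\ell(x)\in\cO\}$.

\smallskip
\textbf{Step (iii).} \emph{The case $|b|<1$.}
Now all coefficients of $g$, except possibly the constant one, lie in $\pi\fo$. So $g$ is a contraction of $\fo$, and $g^j(\alpha)$ converges to a fixed point of $g$ in $\fo$, at which $|g'|<1$. We translate this point to $0$, and then rescale the coordinate as in Lemma~\ref{lem:normal}, applied to $F$. Let $\mu(z)=cz^m$ be the term of lowest degree of $F$. We obtain $\varphi\in z(1+p^2\fo\langle z\rangle)$ with $\varphi\circ F=\mu\circ\varphi$. Lemma~\ref{lem:flow}, applied to $\varphi$, gives $\psi\in\fo\langle z\rangle$ with $\psi\circ\varphi=z$.

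For $x\in\cO$ put $\rho(x):=c\,\varphi(x)^{m-1}\in\cO$. Since $[k+1]_m=1+m[k]_m$, induction on $k$ gives $\varphi(F^k(x))=\varphi(x)\rho(x)^{[k]_m}$. Thus
\begin{equation}
\label{eq:orbit}
F^k(x)=\psi\bigl(\varphi(x)\,\rho(x)^{[k]_m}\bigr)\quad\text{for all }x\in\cO\text{ and }k\in\N.
\end{equation}

It remains to check the hypotheses of Lemma~\ref{lem:powers}. The group
\[
\Lambda:=K^*/(K^*\cap\Gamma)\cong(\fo/p^2\fo)^*
\]
has at most $Q$ elements. As $F=g^L$, the map $\mu$ is the $L$-th iterate of the term of lowest degree $c_0z^{m_0}$ of $g$. This has two consequences. First, $m=m_0^L$ lies in $\Gamma$, since the order of $\Lambda$ divides $L$. Second, \eqref{eq:pigeonhole} applies to the self-map $y\mapsto c_0y^{m_0}$ of $\Lambda$, and shows that $\mu(\mu(y))/\mu(y)\in\Gamma$ for all $y\in K^*$. For $x\in\fo\setminus\{0\}$ we may take $y=\varphi(x)$, and we find
\[
\rho(F(x))=c\,\mu(y)^{m-1}=\mu(\mu(y))/\mu(y)\in\Gamma.
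\]
So $F$ maps $\fo\setminus\{0\}$ into the open subset $W:=\{x\in\cO:\rho(x)\in\Gamma\}$ of $\Cp$. By \eqref{eq:orbit} and Lemma~\ref{lem:powers}, every point of $W$ has an admissible orbit under $F$. So does the fixed point $0$.

Let $\ell$ be so large that $F^{\ell-1}(\alpha)\in\fo$. If $E=K$, take $U=\{x\in\bP^1(K):F^{\ell-1}(x)\in\fo\}$, which $F^\ell$ maps into $W\cup\{0\}$. If $E=\Cp$, then $\alpha$ is not preperiodic, so $F^{\ell-1}(\alpha)\ne0$ and $F^\ell(\alpha)\in W$. In this case take $U=\{x\in\bP^1(\Cp):F^\ell(x)\in W\}$.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:smooth} and~\ref{thm:nonpreperiodic}]
Let $\alpha=(\alpha_1,\dots,\alpha_n)\in Y(K)$ be the given point. Put $E=K$ for Theorem~\ref{thm:smooth}, and $E=\Cp$ for Theorem~\ref{thm:nonpreperiodic}. Let $\Psi:=\Phi^M$, and choose $r\ge1$ with $\Psi^r(Y)=Y$.

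Apply Proposition~\ref{prop:orbits} to each pair $(f_i,\alpha_i)$, with a common large $\ell$ divisible by $r$. This gives a coordinate $\eta_i$ on the $i$-th factor, which we use from now on, and a neighborhood $U_i$ of $\alpha_i$. By Lemma~\ref{lem:dense}, the set
\[
V:=Y(E)\cap(U_1\times\dots\times U_n)
\]
is Zariski dense in $Y$.

Let $x\in V$. Each coordinate of $\Psi^{\ell+k}(x)$ is an admissible sequence in $k$; in particular, these points lie in $\A^n$. Let $H\in\cO[z_1,\dots,z_n]$ vanish on $Y\cap\A^n$. The sequence $H(\Psi^{\ell+k}(x))$ is admissible, and it vanishes for $k\in r\N$, because $\Psi^{\ell+k}(Y)=Y$ for such $k$. By Lemma~\ref{lem:identity}, it also vanishes for $k=1$. As the polynomials $H$ cut out $Y\cap\A^n$, we get $\Psi^{\ell+1}(x)\in Y$.

Since $V$ is Zariski dense and $\Psi^\ell(Y)=Y$, it follows that $\Psi(Y)=\Psi^{\ell+1}(Y)\subseteq Y$. Hence $Y=\Psi^r(Y)\subseteq\Psi(Y)\subseteq Y$, that is, $\Phi^M(Y)=Y$.
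\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:nonpreperiodic} works equally for an irreducible $Y$ defined only over $\Cp$, as long as the point $\alpha$ is defined over $K$. This is not so for Theorem~\ref{thm:smooth}. If $\zeta$ is a root of unity of odd order $N$, then the line $x_2=\zeta x_1$ is nonsingular at $(0,0)$, and its period under $(x_1^2,x_2^2)$ is the order of $2$ modulo $N$. Taking $K=\Q_p(\zeta)$, the same lines show that the bound must depend on $K$.
\end{remark}

\end{document}
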